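# Historic wandering domains near saddle-foci: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos proved that historic wandering domains are dense in the Newhouse domains of certain saddle-foci, and that these Newhouse domains occur near equidimensional and heterodimensional cycles. We prove both statements directly, in every $C^r$ topology, $1\le r\le\infty$. We first perturb a tangency into an arc of homoclinic points. The wandering domain then comes from a cancellation in a product of matrices, and the Newhouse domain from two overlapping affine contractions. Only classical local theory is quoted.

## 1. The theorem and its background

Let $M$ be a closed smooth Riemannian manifold of dimension $d\ge3$. We consider periodic saddles $Q$ whose multipliers $\lambda e^{\pm i\varphi},\lambda_3,\dots,\lambda_{d-1},\gamma$ satisfy
$$
\varphi\notin\pi\mathbb Z,\qquad |\lambda_j|<\lambda<1<|\gamma|,\qquad \lambda^2|\gamma|<1<\lambda|\gamma|. \tag{1}
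$$
We write $W^s(Q)$ and $W^u(Q)$ for the invariant manifolds of the orbit of $Q$. A *$C^r$-Newhouse domain of type* (1) is a non-empty open subset of $\mathrm{Diff}^r(M)$ in which the maps having a homoclinic tangency of such a saddle are dense.

A *historic wandering domain* of $g$ (in full, a non-trivial historic contractive wandering domain) is a non-empty connected open set $D$ such that:

- the sets $g^i(D)$, $i\ge0$, are pairwise disjoint, and their diameters tend to $0$;
- the union of the $\omega$-limit sets of the points of $D$ is not a single orbit;
- for every $z\in D$, the measures $\frac1n\sum_{i<n}\delta_{g^i(z)}$ do not converge.

**Theorem.** *Let $1\le r\le\infty$, and let $f\in\mathrm{Diff}^r(M)$ have a saddle $Q$ satisfying (1). Assume one of the following.*

*(a) $Q$ has a homoclinic tangency.*

*(b) $Q$ is homoclinically related to a saddle $P$, and their invariant manifolds also have a non-transverse intersection.*

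*(c) $d=3$, and $Q$ forms a heterodimensional cycle with a saddle $P$ having non-real multipliers.*

*Then every $C^r$-neighbourhood of $f$ contains*

*(I) a $C^\infty$ diffeomorphism with a historic wandering domain, and*

*(II) a $C^r$-Newhouse domain of type (1).*

By (I) in case (a), maps with a historic wandering domain are dense in every $C^r$-Newhouse domain of type (1). Together with (II) in cases (b) and (c), this gives all of Barrientos' main theorem [B, Theorem 1]. In [B], case (b) carries an extra blender hypothesis when $r=1$, and case (c) is stated for the $C^1$ topology.

### Previous proofs

Historic wandering domains near tangencies go back to Colli and Vargas [CV]. Their density in Newhouse domains of surfaces is due to Kiriki and Soma [KS] for $2\le r<\infty$, and to Berger and Biebler [BB] for $r=\infty,\omega$. Direct constructions in higher dimension, such as [KNS2, Y], start from specific blender models.

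Barrientos obtains (I) by reduction to [KS]. The reduction uses the rescaling theory of [GST], a normally hyperbolic surface, and a Bogdanov–Takens bifurcation. For (II) he uses the higher-dimensional Newhouse theorem [GTS1, PV, R], robust tangencies of blender-horseshoes [BD3], stabilization of cycles [BDK], and [KNS1].

Two later results are relevant. Li [L] obtained $C^1$-robust tangencies by $C^r$ perturbation in a generality that covers (II), by passing through heterodimensional cycles. Mints and Turaev [MT], extending [GTS2], obtained arcs of homoclinic points near any homoclinic tangency.

### What is new

The contribution is the proof, which uses none of the results above. It needs no thickness or linking of Cantor sets, no invariant surface, no Hénon family, and no Newhouse theorem. It has three steps.

1. In §3 we create an arc of homoclinic points. Raising the order of a tangency one unit at a time is an idea of Gonchenko, Turaev and Shilnikov (see [GTS2]). Here the rotation at $Q$ lets a single quadratic tangency serve at every step.
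2. In §4 we prove (I). As in [CV, KS], we join orbit segments by infinitely many disjoint perturbations. The arc provides room for them, and Lemma 5 provides the contraction.
3. In §5 we prove (II) by writing down two overlapping contractions near the same arc. This is the blender mechanism of Bonatti and Díaz [BD1, BD3]. Irrational rotations are also used to position blender branches in [LT].

Section 6 reduces (b) and (c) to (a).

We quote only the following facts.

- The stable manifold theorem, including the continuous $C^1$ dependence of compact parts of invariant manifolds on the map, and the inclination lemma [PM].
- *The Morse lemma with parameters.* If $Y(x,y)$ is smooth, $y\in\mathbb R$, and $Y_y=0\ne Y_{yy}$ at a point, then near that point $\pm Y=V(x)-w(x,y)^2$. Here $V,w$ are smooth, and $w=0\ne w_y$ at the point.
- *Sternberg's theorem* [S]. A $C^\infty$ local diffeomorphism is $C^\infty$ linearizable at a hyperbolic fixed point if no eigenvalue is a product of two or more eigenvalues, repetitions allowed.

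## 2. Local perturbations

**Lemma 1.** *Let $f_n\to f$ in $C^r$, and let $Q_n$ be the continuations of $Q$. Let $B$ be a closed ball with centre $z$ that misses the orbit of $Q$. Suppose that $u_n\in W^u(Q_n)$ and $u'_n\in W^s(Q_n)$ tend to $z$, that the angle between the line $T_{u_n}W^u$ and the hyperplane $T_{u'_n}W^s$ tends to $0$, and that*
$$f_n^{-i}(u_n)\notin B,\qquad f_n^{i}(u'_n)\notin B\qquad(i\ge1).$$
*Then there are diffeomorphisms $h_n\to\mathrm{id}$ in $C^\infty$, supported in $B$, such that $Q_n$ has a homoclinic tangency for $h_n\circ f_n$ when $n$ is large.*

*Proof.* In a chart, choose affine maps tending to the identity that send $u_n$ to $u'_n$ and the line into the hyperplane. Cut them off with a fixed bump function to get $h_n$. The two half-orbits avoid $B$. Hence the germ of $W^s$ at $u'_n$ is unchanged, while the germ of $W^u$ at $u_n$ is replaced by its image under $h_n$. ∎

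Without the angle condition, the same argument restores an intersection between invariant manifolds of any two saddles.

### Linear coordinates

Assume (a). Approximate $f$ by $C^\infty$ maps for which the multipliers of $Q$ are simple, $\varphi/\pi$ is irrational, and the logarithms of the moduli are rationally independent. Here a conjugate pair contributes one modulus. Sternberg's theorem applies to these maps, and Lemma 1 restores the tangency.

So we may assume that $f$ is *normal*. This means that $f$ is $C^\infty$, that $\varphi/\pi\notin\mathbb Q$, and that in a chart $\{|x|,|y|<\rho\}$ at $Q$, with $\rho\le 1$, the period map is
$$\Lambda(x,y)=(Ax,\gamma y),\qquad x\in\mathbb R^{d-1}=E\oplus E^\perp,\quad y\in\mathbb R.$$
On the plane $E$, the map $A$ is $\lambda$ times the rotation by $\varphi$. It preserves $E^\perp$ and has norm less than $\lambda$ there.

Let $x_E$ be the projection of $x$ to $E$, and let $R_\vartheta x$ be $x_E$ rotated by $\vartheta$. Then $\lambda^{-n}A^n-R_{n\varphi}$ is exponentially small in $n$. In particular,
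$$\text{every }R_\vartheta\text{ is a limit of a subsequence of }\lambda^{-n}A^n. \tag{2}$$

### Transitions

On each homoclinic orbit under consideration, choose an *exit point* $(0,y_0)$ and a later *entry point* $(p,0)$. The *transition* $T=(X,Y)$ is the iterate of $f$ taking a neighbourhood of the first to a neighbourhood of the second. The *multiplicity* of the orbit is the order of vanishing of $Y(0,\cdot)$ at $y_0$. Multiplicity one means transversality.

We use two observations throughout.

**Changing a transition.** Any small change of $T$ near the exit point is realized by a small perturbation $h\circ f$, with $h$ supported near the entry point. This does not affect any other given homoclinic orbit. The new map is normal in a smaller chart. Passing to that chart replaces $T$ by some $\Lambda^iT\Lambda^j$, which preserves all the non-degeneracy conditions imposed below.

**Passages.** A *passage* is a long orbit segment through the chart, from near an entry point to near an exit point. It stays close to the forward orbit of the former and the backward orbit of the latter. After its initial point it therefore avoids the support of such an $h$. So it is still given by a power of $\Lambda$ after the perturbation.

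## 3. An arc of homoclinic points

Call a homoclinic orbit a *fold* if it has multiplicity two and $c=\nabla_xY(0,y_0)$ satisfies $c_E\ne0$. A small change of $T$ turns any tangency into a fold. For a fold, the Morse lemma gives
$$\pm Y(x,y)=V(x)-w(x,y)^2,\qquad V(0)=0,\quad\nabla V(0)=\pm c. \tag{3}$$

**Lemma 2.** *A normal map with a homoclinic tangency is a $C^\infty$ limit of normal maps having a fold and two transverse homoclinic orbits.*

*Proof.* Make the tangency a fold with $p_E\neq0$. Reversing the $y$-axis if necessary, assume the sign in (3) is $+$. Fix a small closed interval $J$ around $y_0$. By (2), let $n\to\infty$ along a sequence with $\lambda^{-n}c\cdot A^np\to-\beta<0$. Replace $Y$ by $Y+\mu$, where $\mu\in[\beta\lambda^n/2,\,2\beta\lambda^n]$.

The parabola $y\mapsto(X(0,y),\mu+Y(0,y))$ lies in $W^u(Q)$. It crosses $\{y=0\}$ transversally at two nearby points, which lie on different orbits.

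Since $\lambda|\gamma|>1$, we have $|\gamma|^{-n}=o(\mu)$. So a branch of the parabola crosses the layer $\{y\in\gamma^{-n}J\}$ within distance $o(1)$ of $(p,0)$. The image of this piece under $\Lambda^n$ is a graph
$$x=\sigma_\mu(y)=A^np+o(\lambda^n),\qquad y\in J,$$
depending continuously on $\mu$. After one more transition, its height is
$$\mu+V(\sigma_\mu(y))-w(\sigma_\mu(y),y)^2.$$
This is negative at the ends of $J$. Since $w$ changes sign along the graph, the maximum height is $\mu-\beta\lambda^n+o(\lambda^n)$. Hence the maximum vanishes for some $\mu$ in our interval. This gives a tangency, which we turn into a fold. ∎

**Lemma 3.** *Suppose a normal map has a fold and another homoclinic orbit of finite multiplicity $k\ge1$. An arbitrarily $C^\infty$-small change of the transition of the second orbit creates a homoclinic orbit of multiplicity at least $k+1$.*

*Proof.* Near the entry point $(p,0)$ of the second orbit, $W^u(Q)$ contains the curve $T(0,y_0+t)=(x(t),y(t))$, where $y$ vanishes to order exactly $k$ at $0$. After a small change of $x(t)$, the vectors $p_E$ and $x'(0)_E$ are independent.

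Let $V,w$ belong to the fold. Solve $w=w(x,y)$ for $y$, writing $y=\xi_0(x)+w\,\xi_1(x,w)$, where $\xi_1(0,0)\ne0$. Near the exit point of the fold, $W^s(Q)$ contains the two sheets $w=\pm\sqrt{V(x)}$. We pull them back by $\Lambda^n$.

By (2), along a subsequence $V_n=\lambda^{-n}V\circ A^n$ converges in $C^\infty$ to a linear function $\ell$ with $\ell(p)=0$ and $\ell(x'(0))>0$. Choose vectors $v_n\to0$ with $V_n(p+v_n)=0$, and put $x_n(t)=x(t)+v_n$. Near $t=0$ we have
$$V_n(x_n(t))=t\,u_n(t)^2,$$
where $u_n$ converges in $C^\infty$ to a positive function.

For small $t>0$, the pulled-back sheets have the following heights over $x_n(t)$:
$$\psi_n(t)=\gamma^{-n}\xi_0(A^nx_n(t))+\epsilon_n\sqrt t\,K_n(\sqrt t),\qquad\epsilon_n=\pm\gamma^{-n}\lambda^{n/2}.$$
Here
$$K_n(\tau)=u_n(\tau^2)\,\xi_1\big(A^nx_n(\tau^2),\pm\lambda^{n/2}\tau u_n(\tau^2)\big).$$
The first term of $\psi_n$ tends to $0$ in $C^\infty$, and $K_n$ converges in $C^\infty$ to a function $K$ with $K(0)\neq0$. Therefore, as $n\to\infty$ and $t\to0^+$,
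$$\psi_n^{(j)}(t)=o(1)+\epsilon_n\,(C_j+o(1))\,t^{1/2-j},\qquad C_j=K(0)\prod_{i=0}^{j-1}\Big(\frac12-i\Big)\ne0.$$

Choose the sign of $\epsilon_n$ and a number $t_n>0$ so that $\epsilon_nC_kt_n^{1/2-k}=y^{(k)}(0)$. Since $\epsilon_n\to0$ and $k\ge1$, we have $t_n\to0$. Then
$$\psi_n^{(k)}(t_n)\to y^{(k)}(0),\qquad \psi_n^{(j)}(t_n)=o(1)+O(t_n^{k-j})\to0\quad(j<k).$$
So the Taylor polynomial $\Pi_n$ of degree $k$ of $\psi_n-y$ at $t_n$ tends to $0$.

Change the transition so that our curve becomes $(x_n(t),\,y(t)+\Pi_n(t))$. At $t_n$ it meets a sheet of $W^s(Q)$ with multiplicity at least $k+1$. This sheet is unaffected by the change, because its forward orbit makes a passage and then follows the fold. ∎

**Proposition 4.** *In case (a), every $C^r$-neighbourhood of $f$ contains a normal map that has a transverse homoclinic orbit and a transition $T=(X,Y)$ with*
$$T(0,y)=(p(y),0)\qquad\text{for all $y$ in an interval $I$}.$$
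*Moreover, writing $c(y)=\nabla_xY(0,y)$, each of the pairs*
$$(p_E,p'_E),\qquad(p'_E,p''_E),\qquad(c_E,c'_E) \tag{4}$$
*is linearly independent at every point of $I$.*

*Proof.* We may take $r$ finite, since every $C^\infty$-neighbourhood contains the smooth maps of some $C^r$-neighbourhood.

Apply Lemma 2. Keep the fold and one transverse orbit. Starting from the other transverse orbit, apply Lemma 3 at most $r$ times to reach multiplicity at least $r+1$.

Now subtract $\chi((y-y_0)/\delta)\,Y(0,y)$ from $Y$, where $\chi$ is a bump function equal to $1$ near $0$. This change has $C^r$ norm $O(\delta)$, and it makes $Y(0,y)$ vanish near $y_0$.

Finally, add a small quadratic polynomial in $y$ to $X$, and a small term $(c_0+(y-y_0)c_1)\cdot x$ to $Y$. This preserves $Y(0,y)=0$, and a generic choice makes the pairs (4) independent at $y_0$. Take $I$ to be a short interval around $y_0$. ∎

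In §§4–5, $f$ denotes the map given by Proposition 4, and $\alpha=\{(p(y),0):y\in I\}$. Take $I$ compact and short. Then $\alpha$ has a closed neighbourhood $\Omega$ disjoint from the compact set formed by the orbit of $Q$, the transverse homoclinic orbit, and the arcs $f^i(\alpha)$, $i\ne0$. The perturbations of $f$ that we construct have the form $h\circ f$, with $h$ supported in $\Omega$.

## 4. The wandering domain

### Three passages contract

Let $e=(0,1)$ be the unit vector along the $y$-axis.

**Lemma 5.** *If the matrices $G,G'$ satisfy $e\cdot Ge=e\cdot G'e=e\cdot G'\Lambda^nGe=0$, then*
$$\|\Lambda^nG'\Lambda^nG\Lambda^n\|\le4\,\|G\|\,\|G'\|\,(\lambda^2|\gamma|)^n.$$

*Proof.* Write $\Lambda^n=\Lambda_s+\Lambda_u$, where $\Lambda_s=A^n\oplus0$ and $\Lambda_u=0\oplus\gamma^n$. The hypotheses give
$$\Lambda_uG\Lambda_u=\Lambda_uG'\Lambda_u=\Lambda_uG'\Lambda_sG\Lambda_u=0.$$
Expand the product into eight terms. Those with at least two factors $\Lambda_u$ vanish. Each of the other four has norm at most $\|G\|\|G'\|\lambda^{2n}|\gamma|^n$. ∎

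For $G=DT(0,s)$ and $G'=DT(0,t)$ with $s,t\in I$, the first two hypotheses hold automatically. The third reads $c(t)\cdot A^np'(s)=0$.

### Choosing points on the arc

By (4), the angles $\theta=\arg c_E$ and $\omega=\arg p'_E$ have non-vanishing derivatives on $I$. Choose disjoint closed intervals $I_1,I_2$ in the interior of $I$, with $\omega(I_1)$ shorter than $\theta(I_2)$.

Since $\varphi/\pi$ is irrational, the positive integers $n$ for which $\omega(I_1)+n\varphi+\pi/2$ lies in a translate of $\theta(I_2)$ by a multiple of $\pi$ have bounded gaps. List them as $n_1<n_2<\cdots$. Then $n_k\asymp k$, and there are uniformly bi-Lipschitz embeddings $\tau_k:I_1\to I_2$ with
$$c(\tau_k(s))\cdot R_{n_k\varphi}\,p'(s)=0. \tag{5}$$

Fix a large $k_0$. For $k\ge k_0$, choose inductively $s_k\in I_1$ and $t_k=\tau_k(s_k)$ such that
$$|s_k-s_i|\ge i^{-2},\qquad|t_k-t_i|\ge i^{-2}\qquad(k_0\le i<k).$$
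This is possible because the excluded values of $s_k$ have measure $O(\sum_{i\ge k_0}i^{-2})$, which is less than $|I_1|$.

Let $B_k$ and $B'_k$ be the balls of radius $\rho_0k^{-2}$ centred at $(p(s_k),0)$ and $(p(t_k),0)$. For a small $\rho_0$ independent of $k_0$, all these balls are pairwise disjoint and lie in $\Omega$.

Put $G_k=DT(0,s_k)$. The last row of $DT(0,t_k)$ is $(c(t_k),0)$. Obtain $G'_k$ from this matrix by projecting $c(t_k)$ orthogonally onto $(A^{n_k}p'(s_k))^\perp$. By (5), and since $\lambda^{-n}A^n-R_{n\varphi}$ is exponentially small, this correction is exponentially small in $k$. The matrices $G_k,G'_k$ satisfy the hypotheses of Lemma 5 with $n=n_k$.

### Excursions

To make time averages oscillate, we use the transverse homoclinic orbit. Let $S$ be its transition, with exit point $(0,y_*)$ and entry point $(p_*,0)$.

**Lemma 6.** *There are an interval $J$ around $y_*$, a number $\eta>0$ and an integer $j$ with the following property. For all $m\ge0$ and $|x|,|\bar y|\le\eta$, there is $y\in J$ such that $S(\Lambda^jS)^m(x,y)$ is defined and has last coordinate $\bar y$. This orbit segment avoids $\Omega$, and each application of $S$ ends in a fixed small neighbourhood of $(p_*,0)$.*

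*Proof.* Call a graph $x=\sigma(y)$ over $J$ *upright* if $|\sigma|,|\sigma'|\le\eta$. Take $J$ small, and then $\eta$ small. By transversality, the $S$-image of an upright graph contains a graph over $[-\eta,\eta]$ with uniformly bounded $C^1$ norm. For large $j$, the $\Lambda^j$-image of the latter contains an upright graph.

Iterate this, starting from $\{x\}\times J$. The resulting orbits stay close to the closure of the transverse orbit, so they avoid $\Omega$. ∎

Let $\epsilon>0$ be a small constant, fixed below. Put $m_k=0$ if $(2i)!\le k<(2i+1)!$ for some $i$, and $m_k=\lfloor\epsilon n_k\rfloor$ otherwise.

### The perturbation

We define points $z_k=(x_k,\gamma^{-n_k}s_k)$ inductively, starting with $x_{k_0}=p_*$. Writing $n=n_k$, consider three segments of $f$-orbits:
$$
\begin{aligned}
z_k&\xrightarrow{\ \Lambda^n\ }(A^nx_k,\,s_k)\xrightarrow{\ T\ }a_k,\\
b_k:=(p(s_k),\gamma^{-n}t_k)&\xrightarrow{\ \Lambda^n\ }(A^np(s_k),\,t_k)\xrightarrow{\ T\ }a'_k,\\
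b'_k:=(p(t_k),\gamma^{-n}y_k)&\xrightarrow{\ \Lambda^n\ }(A^np(t_k),\,y_k)\xrightarrow{\ S(\Lambda^jS)^{m_k}\ }z_{k+1}.
\end{aligned}
$$
Lemma 6 supplies $y_k\in J$ such that $z_{k+1}$ has the required last coordinate. For large $k_0$, these segments meet $\Omega$ only at $a_k,b_k,a'_k,b'_k$.

The points $a_k,b_k$ are exponentially close to the centre of $B_k$, and $DT(A^nx_k,s_k)$ is exponentially close to $G_k$. So an affine map exponentially close to the identity sends $a_k$ to $b_k$ and corrects this derivative to $G_k$. Likewise, another sends $a'_k$ to $b'_k$ and corrects $DT(A^np(s_k),t_k)$ to $G'_k$.

Cut these affine maps off in $B_k$ and $B'_k$ with rescaled bump functions. For every $l$, the resulting displacements have $C^l$ norm $O(k^{2l}\varrho^{k})$, for a fixed $\varrho<1$ and uniformly in $k_0$. Their sum defines a $C^\infty$ diffeomorphism $h$, and $h\to\mathrm{id}$ in $C^\infty$ as $k_0\to\infty$.

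For $g=h\circ f$ the segments join into one orbit:
$$g^{L_k}(z_k)=z_{k+1},\qquad L_k\asymp n_k\asymp k.$$
By Lemma 5,
$$\|Dg^{L_k}(z_k)\|\le C^{m_k+1}(\lambda^2|\gamma|)^{n_k},$$
with $C$ independent of $\epsilon$. Since $\lambda^2|\gamma|<1$, we can fix $\epsilon,\beta>0$ such that
$$\|Dg^{L_k}(z_k)\|\le \exp(-\beta n_k)\qquad\text{for all large }k. \tag{6}$$

### Proof of (I) in case (a)

**Contraction.** Since $g$ is $C^2$ and $M$ is compact, the chain rule gives $K>1$ such that, for every $l\ge1$, the function $z\mapsto\|Dg^l(z)\|$ is bounded by $K^l$ and is $K^l$-Lipschitz. Put $r_k=\exp(-C'n_k)$, with $C'$ so large that $K^{L_k}r_k\le\exp(-\beta n_k)$. Let $D_k$ be the open ball of radius $r_k$ about $z_k$.

By (6), $\|Dg^{L_k}\|\le2\exp(-\beta n_k)$ on $D_k$. The ratios $r_{k+1}/r_k$ are bounded below, because the gaps $n_{k+1}-n_k$ are bounded. Hence there is $k_1$ such that
$$g^{L_k}(D_k)\subset D_{k+1}\qquad(k\ge k_1).$$
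The intermediate images of $D_k$ have diameter at most $2K^{L_k}r_k$, which tends to $0$. So $D=D_{k_1}$ satisfies $\operatorname{diam}g^i(D)\to0$.

**Non-triviality.** All points of $D$ have the same $\omega$-limit set. It contains $Q$ and a point $a\in\alpha$. The forward orbit of $a$ never returns to $\Omega$, so $a$ is not periodic. Thus the $\omega$-limit set contains at least two orbits.

**Disjointness.** Suppose $g^i(D)\cap g^{i+l}(D)\ne\emptyset$ with $l\ge1$. Then $\operatorname{dist}(g^n z,g^{n+l}z)\to0$ for $z\in D$. This gives $g^l(a)=a$, a contradiction.

**Historic behaviour.** Take a continuous $\phi\ge0$ that vanishes near the orbit of $Q$ and equals $1$ on the neighbourhood of $(p_*,0)$ from Lemma 6. Its sum along the orbit from $z_k$ to $z_{k+1}$ is at least $m_k$. When $m_k=0$ the sum is $O(1)$, since a passage spends bounded time outside any neighbourhood of the orbit of $Q$.

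Since $L_k\asymp k$, the range $i!\le k<(i+1)!$ accounts for a proportion tending to $1$ of all the time elapsed by its end. So the averages of $\phi$ along the orbit of $z_{k_1}$ tend to $0$ at the ends of the ranges with $i$ even. They stay above a positive constant at the ends of the ranges with $i$ odd. By contraction, the same holds for every point of $D$. ∎

## 5. The Newhouse domain

We return to the map $f$ of Proposition 4. Statement (II) in case (a) follows from the next proposition, since (1) is an open condition.

**Proposition 7.** *Arbitrarily $C^\infty$-close to $f$ there is a map $\tilde f$ with a $C^1$-neighbourhood $\mathcal U$ such that, for every $r$, each $C^r$ map in $\mathcal U$ is a $C^r$ limit of maps with a homoclinic tangency of the continuation of $Q$.*

### Step 1: four return maps

Fix $y_0$ in the interior of $I$. Put $p=p(y_0)$, $b=p'(y_0)$, and
$$\Phi(\vartheta,x,y)=c(y)\cdot R_\vartheta x.$$
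Choose $\vartheta_0$ with $\Phi(\vartheta_0,p,y_0)=0$. By (4), the derivatives $\Phi_\vartheta$, $\Phi_y$ and $\Phi_xb$ at this point are non-zero. Put $\kappa=-\Phi_xb/\Phi_y$.

Choose linear coordinates $v=(v_1,\dots,v_{d-1})$ on $\mathbb R^{d-1}$ in which $b=(1,0,\dots,0)$ and $\Phi_xv=-\kappa\Phi_yv_1$. We use their Euclidean norm. Fix $\nu\in(\frac12,\frac56)$ with $\nu\ne\kappa^2$, and put $L=3+3/|\kappa|$. The affine maps
$$\ell_0(v_1)=3L+\nu v_1/\kappa,\qquad \ell_\pm(v_1)=\kappa(v_1-3L)\pm\tfrac12$$
satisfy $\ell_\pm\circ \ell_0(v_1)=\nu v_1\pm\frac12$. We realize them, together with a folding map, using the following data for $i\in\{+,-,0,*\}$.

| $i$ | interval $W_i$ | $a_i$ | $\Psi_i(s)$ | $H_i=s-\kappa v_1-a_i+\Psi_i(s)$ |
|---|---|---|---|---|
| $\pm$ | $[-L,L]$ | $-3L\kappa\pm\frac12$ | $0$ | $s-\ell_\pm(v_1)$ |
| $0$ | $[2L,4L]$ | $3L$ | $(\kappa^2/\nu-1)(s-3L)$ | $(\kappa^2/\nu)(s-\ell_0(v_1))$ |
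| $*$ | $[-3L-1,-3L+1]$ | $-3L$ | $\kappa(s+3L)^2-(s+3L)$ | $-\kappa(v_1-(s+3L)^2)$ |

Let $\delta>0$ be small. Constants in $O(\cdot)$ will not depend on $\delta$. Errors that are functions of $(v,s)$ are measured in the $C^1$ norm on $\{|v|\le5L\}\times W_i$.

Choose integers $j_i\ge0$ such that $j_i\varphi$ is within $\delta^2$ of $\vartheta_0-\delta a_i\Phi_y/\Phi_\vartheta$ modulo $2\pi$. Taylor's formula gives
$$
\begin{aligned}
p(y_0+\delta s)&=p+\delta\,(sb+O(\delta)),\\
\Phi(j_i\varphi,\,p+\delta v,\,y_0+\delta s)&=\delta\Phi_y\,(s-\kappa v_1-a_i+O(\delta)).
\end{aligned}
$$
Put $n_i=n+j_i$, and let $n\to\infty$ with $n\varphi\to0$ modulo $2\pi$. Since $Y(0,y)=0$ on $I$, we have, in $C^1$,
$$X(A^{n_i}x,y)\to p(y),\qquad\lambda^{-n_i}Y(A^{n_i}x,y)\to\Phi(j_i\varphi,x,y).$$

Define $\tilde f$ by adding $\delta\Phi_y\lambda^{n_i}\Psi_i(s)$ to $Y$ at $y=y_0+\delta s$, $s\in W_i$, for $i=0,*$. Cut these terms off in disjoint neighbourhoods of $W_0$ and $W_*$ that miss $W_\pm$. For fixed $\delta$, the map $\tilde f$ tends to $f$ in $C^\infty$ as $n\to\infty$. Call the new transition $\tilde T$.

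Near $(p,0)$ use coordinates $(v,t)$ defined by $x=p+\delta v$ and $y=\gamma^{-n}t$. *Return $i$* is the map $\tilde T\Lambda^{n_i}$ on the points with $|v|\le5L$ and
$$t=t_i(s):=\gamma^{-j_i}(y_0+\delta s),\qquad s\in W_i.$$
Note that $|t_i|<1$ and $|t'_i|\le\delta$. For large $n$, return $i$ is given by
$$\bar v=sb+O(\delta),\qquad\bar t=\Gamma_i\,\big(H_i(v,s)+O(\delta)\big),\qquad\Gamma_i=\delta\Phi_y\gamma^n\lambda^{n_i}. \tag{7}$$
Since $\lambda|\gamma|>1$, we can fix $n$ so large that also $|\Gamma_i|\ge1/\delta$.

The arc $\tilde T(0,y_0+\delta s)$, $s\in W_0$, lies in $W^u(Q)$. On it, $v=sb+O(\delta)$ and $t=\Gamma_0(\kappa^2/\nu-1)(s-3L)$. Since $\nu\neq\kappa^2$, it contains a graph over $|t|\le1$.

Consequently there is a $C^1$-neighbourhood $\mathcal U$ of $\tilde f$ in which every map $g$ has the following properties.

- The corresponding iterates of $g$ satisfy (7), and each return visits $\Omega$ only at its two ends.
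- $W^u(Q_g)$ contains a graph $v=\sigma^u(t)$, $|t|\le1$, with $\sigma^u=3Lb+O(\delta)$ in $C^1$. Its negative iterates avoid $\Omega$.
- $W^s(Q_g)$ contains a graph $t=\zeta(v)$, $|v|\le5L$, with $\zeta=O(\delta)$ in $C^1$. Its positive iterates avoid $\Omega$.

Fix $g\in\mathcal U$.

### Step 2: two contractions

A *curve* is a $C^1$ graph $v=\sigma(t)$ over $[-1,1]$ with $|\sigma|\le5L$ and $|\sigma'|\le1$.

Let $i\in\{0,+,-\}$, and suppose that $\ell_i(\sigma_1(t))$ stays in a fixed compact subset of the interior of $W_i$. By (7), the point of $\sigma$ with parameter $s$ returns at height $\bar t\in[-1,1]$ exactly when
$$s=\ell_i(v_1)+O(\delta),\qquad v=\sigma(t_i(s)). \tag{8}$$
The error here is $O(\delta)$ in $C^1$ as a function of $(v,s,\bar t)$. After substituting for $v$, the right side is an $O(\delta)$-Lipschitz map of $W_i$ into itself. So (8) has a unique solution $s(\bar t)$. It is $C^1$, with derivative $O(\delta)$.

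Thus the image of $\sigma$ under return $i$ contains a curve $\mathcal R_i\sigma$, with
$$\mathcal R_i\sigma(\bar t)=\ell_i(\sigma_1(t))\,b+O(\delta),\qquad t=t_i(s(\bar t)).$$

Take a second such curve $\tilde\sigma$, and put $w=\tilde\sigma(t)-\sigma(t)$. Subtracting the equations for the two curves at the same $\bar t$ gives
$$
\begin{aligned}
\Delta v&=w+O(\delta|\Delta s|),\\
\Delta s&=\ell_i'\,\Delta v_1+O\big(\delta(|\Delta v|+|\Delta s|)\big),\\
\Delta\bar v&=\Delta s\;b+O\big(\delta(|\Delta v|+|\Delta s|)\big).
\end{aligned}
$$
Hence $\Delta\bar v=\ell'_i\,w_1b+O(\delta|w|)$.

Let $\mathcal C$ be the set of curves with $|\sigma|\le3$. By the choice of $L$, the maps $\mathcal G_\pm=\mathcal R_\pm\mathcal R_0$ are defined on $\mathcal C$. For $\sigma,\tilde\sigma\in\mathcal C$ and each $\bar t$, there is $t$ such that
$$\mathcal G_\pm\sigma(\bar t)=\big(\nu\sigma_1(t)\pm\tfrac12\big)b+O(\delta), \tag{9}$$
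$$(\mathcal G_\pm\tilde\sigma-\mathcal G_\pm\sigma)(\bar t)=\nu w_1b+O(\delta|w|),\qquad w=(\tilde\sigma-\sigma)(t). \tag{10}$$
Since $3\nu+\frac12<3$, for small $\delta$ both maps send $\mathcal C$ into itself. By (10), they are contractions in the supremum norm. They take curves in $W^u(Q_g)$ to curves in $W^u(Q_g)$. One such curve is $\mathcal R_+\sigma^u=b/2+O(\delta)$, which belongs to $\mathcal C$.

### Step 3: bisection

Write $\sigma\preceq\tilde\sigma$ if $\tilde\sigma(t)-\sigma(t)$ lies in the cone $\{w:|w|\le2w_1\}$ for all $t$. By (10), $\mathcal G_\pm$ preserve this order. Regard $\pm b$ as constant curves. By (9) and $\nu>\frac12$,
$$\mathcal G_-(-b)\preceq-b,\qquad\mathcal G_+(-b)\preceq\mathcal G_-(b),\qquad b\preceq\mathcal G_+(b). \tag{11}$$

Call a function $\mu:\mathcal C\to\mathbb R$ *balanced* if it is non-decreasing and $\mu(-b)\le0\le\mu(b)$. If $\mu$ is balanced, then so is one of $\mu\circ\mathcal G_\pm$. Indeed, by (11), $\mathcal G_-$ works when $\mu(\mathcal G_-b)\ge0$, and $\mathcal G_+$ works otherwise.

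By (7), the height above the stable graph after return $*$ is
$$\bar t-\zeta(\bar v)=-\kappa\Gamma_*F(v,s),\qquad F(v,s)=v_1-(s+3L)^2+O(\delta).$$
Define
$$\mu(\sigma)=\max_{s\in W_*}F\big(\sigma(t_*(s)),s\big).$$
This function is Lipschitz and balanced. The maximum is attained in the interior of $W_*$, because $\sigma(t_*(s))$ varies by only $O(\delta)$.

By induction, for each $k$ there is a composition $\mathcal G^{(k)}$ of $k$ maps $\mathcal G_\pm$ such that $\mu\circ\mathcal G^{(k)}$ is balanced. The diameter of $\mathcal G^{(k)}(\mathcal C)$ tends to $0$. So the curves $\sigma^k=\mathcal G^{(k)}\mathcal R_+\sigma^u$, which lie in $W^u(Q_g)$, satisfy $\mu(\sigma^k)\to0$.

Let $u_k$ be the image under return $*$ of a maximizing point of $\sigma^k$. Let $u'_k$ be the point of the stable graph with the same $v$-coordinate. Their distance tends to $0$. Since the maximum is interior, $T_{u_k}W^u$ is parallel to $T_{u'_k}W^s$.

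Along a subsequence, both points converge to a point $z$ in the interior of $\Omega$ with $v_1<-2L$. Every earlier visit of the orbit of $u_k$ to $\Omega$ lies on $\sigma^u$ or ends a return $0$, $+$ or $-$. It therefore has $v_1\ge-L-1>-2L$. The positive iterates of $u'_k$ avoid $\Omega$.

So Lemma 1 applies to the constant sequence $g$ and a small ball about $z$. This proves Proposition 7. ∎

## 6. From cycles to tangencies

It remains to show that, in cases (b) and (c), an arbitrarily $C^r$-small perturbation gives a homoclinic tangency of $Q$.

**Case (b).** Suppose $W^u(P)$ is tangent to $W^s(Q)$ at $z$. Let $z'$ be a transverse intersection of $W^u(Q)$ and $W^s(P)$. Apply the inclination lemma to a short arc of $W^u(Q)$ through $z'$. We obtain points $u_n\in W^u(Q)$ tending to $z$, whose tangent lines tend to $T_zW^u(P)$.

As $n\to\infty$, the negative iterates of $u_n$ accumulate only on the closure of the orbit of $z'$ and on the negative iterates of $z$. They therefore avoid a fixed ball about $z$. Lemma 1 applies with $u'_n=z$.

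If the tangency involves $W^s(P)$, approximate that manifold by $W^s(Q)$ in the same way.

**Case (c).** We use the rotation at $P$, as in [BD2]. The saddle $P$ has unstable index two, so its non-real multipliers are the unstable ones. As in §2, we perturb $f$ and restore both heteroclinic intersections, so that the period map near $P$ becomes
$$(z,w)\mapsto(\beta z,\nu w),\qquad z\in\mathbb C,\quad w\in\mathbb R,\qquad|\nu|<1<|\beta|,\quad\arg\beta\notin\pi\mathbb Q.$$
The curve $W^u(Q)$ passes through a point $u=(0,w_0)$. After a further local perturbation, $W^s(Q)$ contains a surface $\Sigma$ transverse to $\{w=0\}$ at a point $(z_0,0)$.

Choose points $(z_n,\nu^nw_0)\in\Sigma$ tending to $(z_0,0)$. Write the tangent planes there as $a_n(dz)+b_n\,dw=0$, where the real linear forms $a_n$ converge to some $a\ne0$ and the numbers $b_n$ are bounded. Pulling back by $n$ periods gives points
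$$u'_n=(\beta^{-n}z_n,\,w_0)\in W^s(Q),\qquad u'_n\to u,$$
with tangent planes
$$a_n\big((\beta/|\beta|)^n\,dz\big)+b_n(\nu/|\beta|)^n\,dw=0.$$
The numbers $(\beta/|\beta|)^n$ are dense in the unit circle. So every plane containing the $w$-axis is a subsequential limit of these planes. Choose one that contains $T_uW^u(Q)$.

The forward orbit of $u'_n$ follows that of $u$, passes near $P$, and then follows the orbit of $(z_0,0)$. Its positive iterates therefore avoid a fixed small ball about $u$, as do the negative iterates of $u$. Lemma 1, with $u_n=u$, gives the tangency.

This completes the proof of the Theorem. ∎

## References

[B] P. G. Barrientos, *Historic wandering domains near cycles*, Nonlinearity 35 (2022), 3191–3208; arXiv:2103.11964.

[BB] P. Berger, S. Biebler, *Emergence of wandering stable components*, J. Amer. Math. Soc. 36 (2023).

[BD1] C. Bonatti, L. J. Díaz, *Persistent nonhyperbolic transitive diffeomorphisms*, Ann. of Math. 143 (1996).

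[BD2] C. Bonatti, L. J. Díaz, *Connexions hétéroclines et généricité d'une infinité de puits et de sources*, Ann. Sci. École Norm. Sup. 32 (1999).

[BD3] C. Bonatti, L. J. Díaz, *Abundance of $C^1$-robust homoclinic tangencies*, Trans. Amer. Math. Soc. 364 (2012).

[BDK] C. Bonatti, L. J. Díaz, S. Kiriki, *Stabilization of heterodimensional cycles*, Nonlinearity 25 (2012).

[CV] E. Colli, E. Vargas, *Non-trivial wandering domains and homoclinic bifurcations*, Ergodic Theory Dynam. Systems 21 (2001).

[GST] S. V. Gonchenko, L. P. Shilnikov, D. V. Turaev, *On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I*, Nonlinearity 21 (2008).

[GTS1] S. V. Gonchenko, D. V. Turaev, L. P. Shilnikov, *On the existence of Newhouse domains in a neighborhood of systems with a structurally unstable Poincaré homoclinic curve (the higher-dimensional case)*, Russian Acad. Sci. Dokl. Math. 47 (1993).

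[GTS2] S. V. Gonchenko, D. V. Turaev, L. P. Shilnikov, *Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps*, Nonlinearity 20 (2007).

[KNS1] S. Kiriki, Y. Nakano, T. Soma, *Non-trivial wandering domains for heterodimensional cycles*, Nonlinearity 30 (2017).

[KNS2] S. Kiriki, Y. Nakano, T. Soma, *Historic and physical wandering domains for wild blender-horseshoes*, Nonlinearity 36 (2023).

[KS] S. Kiriki, T. Soma, *Takens' last problem and existence of non-trivial wandering domains*, Adv. Math. 306 (2017).

[L] D. Li, *$C^1$-robust homoclinic tangencies*, arXiv:2406.12500.

[LT] D. Li, D. Turaev, *Persistence of heterodimensional cycles*, Invent. Math. 236 (2024).

[MT] D. Mints, D. Turaev, *High order tangencies, paratangencies, and universal dynamics*, arXiv:2611.29561.

[PM] J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.

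[PV] J. Palis, M. Viana, *High dimension diffeomorphisms displaying infinitely many periodic attractors*, Ann. of Math. 140 (1994).

[R] N. Romero, *Persistence of homoclinic tangencies in higher dimensions*, Ergodic Theory Dynam. Systems 15 (1995).

[S] S. Sternberg, *On the structure of local homeomorphisms of Euclidean $n$-space, II*, Amer. J. Math. 80 (1958).

[Y] K. Yamamoto, *Homoclinic tangency of codimension 2 and historic wandering domains*, arXiv:2602.14535.
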